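\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrK}{\mathscr K}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
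\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[Jones representations and the unitary dual]{Jones representations and the topology of the unitary dual of R.~Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones' technology attaches a unitary representation of Thompson's group $V$ to every isometry $\C^d\to\C^d\ot\C^d$.
We prove that if this representation is irreducible, then the C*-algebra it generates contains the compact operators.
It is therefore determined, among all irreducible representations of $V$, by the norm it induces on the group algebra.
The irreducible classes of minimal dimension $d$ form a real manifold of dimension $2d^3-2d^2$, which is a locally closed subspace of the unitary dual of $V$ for the Fell topology.
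By contrast, the Fell topology is trivial on the moduli spaces of Pythagorean representations.
For Thompson's group $F$ we show that every Jones representation built from a simple object of a C*-tensor category has a spectral gap, unless the defining isometry is coassociative.
\end{abstract}

\maketitle

\section*{Introduction}

Richard Thompson's groups $F\subset T\subset V$ \cite{CFP} are not of type I, so their irreducible unitary representations cannot all be listed.
One can still look for large pieces of the unitary dual that are well behaved.
Brothier and Wijesena found such pieces among the \emph{Pythagorean} representations, which are those extending to the Cuntz algebra $\cO=\cO_2$.
They showed that the diffuse irreducible ones of Pythagorean dimension $d$ are parametrised by a manifold of dimension $2d^2+1$ \cite{BW}.
They also pointed out how little is known about non-Pythagorean representations.

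Their parametrisation is a bijection, but the topology of the dual does not see it.
Since $\cO$ is simple \cite{Cuntz}, all Pythagorean representations are weakly equivalent, and the Fell topology on each of these manifolds is the coarse one.
In this article we show that the opposite happens for $V$ when direct sums are replaced by tensor products.

\medskip\noindent
\underline{\bf Jones' technology for tensor products.}
A \emph{vertex} of dimension $d\geq1$ is a linear isometry $R:\fH\to\fH\ot\fH$, where $\fH$ is a Hilbert space of finite dimension $d$.
Jones' technology \cite{Jones17,Jones18,BJ-Haagerup} turns it into a unitary representation $\sigma_R$ of $V$ on an inductive limit of tensor powers of $\fH$.
A \emph{sub-module} is a subspace $\fK\subset\fH$ with $R\fK\subset\fK\ot\fK$.
We call $R$ \emph{irreducible} if its only sub-modules are $\{0\}$ and $\fH$.

\begin{letterthm}\label{thm:A}
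Let $R$ be a vertex. The following assertions are true.
\begin{enumerate}
\item If $R$ is irreducible, then $\sigma_R$ is a direct sum of irreducible representations with finite multiplicities. The image of $C^*(V)$ under each of them contains the compact operators.
\item If $\sigma_R$ is irreducible, then \emph{any} irreducible representation of $V$ that is weakly equivalent to $\sigma_R$ is unitarily equivalent to it.
\item If $\sigma_R$ is irreducible and weakly contained in $\sigma_S$ for some vertex $S$, then it is contained in $\sigma_S$.
\end{enumerate}
\end{letterthm}

\noindent
{\bf Manifolds inside the unitary dual.}
Let $\cS_d$ be the Stiefel manifold of all vertices on $\C^d$.
The unitary group acts on it by $u\cdot R=(u\ot u)Ru^*$.
Write $\Irr(d)$ for the set of $R\in\cS_d$ such that both $R$ and $\sigma_R$ are irreducible.

\begin{letterthm}\label{thm:B}
The following assertions are true.
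\begin{enumerate}
\item The set $\Irr(d)$ is open and dense in $\cS_d$, and $\U(d)$ acts freely on it. The quotient $\cM_d$ is a manifold of dimension $2d^3-2d^2$.
\item Every irreducible representation of the form $\sigma_S$ is equivalent to $\sigma_R$ for some $R\in\Irr(d)$. The number $d$ and the orbit of $R$ are unique.
\item The map $R\mapsto\sigma_R$ induces a \emph{homeomorphism} from $\cM_d$ onto a locally closed subset of the unitary dual $\widehat V$ with its Fell topology.
\end{enumerate}
\end{letterthm}

\noindent
{\bf A spectral gap for $F$.}
For the group $F$ the construction makes sense in any C*-tensor category $\cD$.
The data are an object $X$, an isometry $R:X\to X\ot X$ and a $*$-functor $\Psi$ from $\cD$ to Hilbert spaces.
This covers Jones' representations coming from subfactors.
Write $R_t$ for the morphism obtained by placing $R$ at each caret of a tree $t$.
Pythagorean representations of $F$ always have almost invariant vectors (see Section \ref{sec:comparison}). Here this is exceptional.

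\begin{letterthm}\label{thm:C}
Assume that $\End(X)$ is finite dimensional and that the representation of $F$ associated to $(X,R,\Psi)$ has almost invariant vectors.
Then there is a nonzero projection $q\in\End(X)$ such that $R_sq=R_tq$ for all trees $s,t$ with the same number of leaves. In particular:
\begin{enumerate}
\item if $\Psi$ is injective on $\End(X)$, then there is a nonzero invariant vector;
\item if $X$ is simple, then $(R\ot1)R=(1\ot R)R$.
\end{enumerate}
\end{letterthm}

Theorem \ref{thm:C} uses the non-amenability of $F$, recently proved by OpenAI \cite{OpenAI}, see also \cite{KL}.
Theorems \ref{thm:A} and \ref{thm:B} are independent of it.

\medskip\noindent
{\bf The method.}
A Jones representation is graded by finite trees.
Vectors carried by trees that are deep in every direction behave like vectors of the regular representation.
On the other hand, vectors of $\fH$ obey an \emph{exclusion principle}: they vanish when antisymmetrised over any $d+1$ disjoint cylinders of the Cantor space.
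The main step, Proposition \ref{prop:regular}, is that no nonzero vector of a tempered representation of $V$ obeys this principle.
For an irreducible vertex we deduce that the relations of a suitable order cut out a finite dimensional subspace, with a spectral gap above it.

\medskip\noindent
\underline{\bf Earlier work.}
The shape of Theorem \ref{thm:B}, items 1 and 2, and the notion of sub-module are modelled on \cite{BW}.
Irreducibility results for non-Pythagorean Jones representations of $F$ appear in \cite{Jones21} and \cite{SO3}.
These concern unitary equivalence, whereas our main concern is weak containment.
Compact operators also occur in the complementary series of free groups \cite{PS}.

We borrow three ideas.
Antisymmetrisers measure dimension in the Doplicher--Haag--Roberts theory of statistics \cite{DHR}.
Weak limits of transpositions, used in Example \ref{ex:basic}, come from the work of Olshanski and Okounkov on the infinite symmetric group \cite{Okounkov}.
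Comparing subtrees, and comparing the partial action on trees with the regular action, are themes of Moore's study of F{\o}lner sets \cite{Moore}.

\medskip\noindent
{\bf What is not settled here.}
Theorems \ref{thm:A} and \ref{thm:B} rely on permutations, and we do not obtain their analogues for $F$ or $T$.
We do not classify the diffuse representations of infinite Pythagorean dimension, nor do we decide whether $F$ is exact. Both problems are mentioned in \cite{BW}.

\medskip\noindent
\underline{\bf Plan of the article.}
Section \ref{sec:prelim} recalls the construction.
Section \ref{sec:infinity} studies vectors carried by deep trees and Section \ref{sec:exclusion} studies the exclusion principle.
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:weak}, \ref{sec:manifold} and \ref{sec:F}.
Section \ref{sec:comparison} compares our representations with known ones.

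\section{Preliminaries}\label{sec:prelim}

\noindent
{\bf Conventions.}
Group representations are unitary and $\lambda$ is the left regular representation.
A representation $\pi$ of $G$ is \emph{tempered} if $\|\pi(x)\|\leq\|\lambda(x)\|$ for all $x\in\C[G]$.
We use the following classical facts, see \cite{Dixmier}.
\begin{itemize}
\item[(F1)] If the image of $C^*(G)$ under an irreducible representation contains a nonzero compact operator, then it contains all of them. Any irreducible representation with the same kernel is then equivalent to it.
\item[(F2)] If the compact operators in $\pi(C^*(G))$ act nondegenerately, then $\pi$ is a direct sum of irreducible representations with finite multiplicities.
\item[(F3)] The GNS map from pure states of $C^*(G)$ to $\widehat G$ is continuous and open.
\item[(F4)] For any $\pi$, the representation $\lambda\ot\pi$ is a multiple of $\lambda$.
\end{itemize}

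\subsection{The Thompson groups}
Let $\cC$ be the Cantor space of infinite binary strings, ordered lexicographically.
A \emph{word} is a finite binary string. We say that $wu$ is \emph{below} $w$.
Two words are \emph{disjoint} if neither is below the other, and an \emph{antichain} is a finite set of pairwise disjoint words.
Trees are finite rooted binary trees whose nodes are identified with words.
A node that is not a leaf is \emph{interior}.

A homeomorphism $g$ of $\cC$ \emph{maps $w$ to $w'$} if $g(wz)=w'z$ for all $z\in\cC$.
It belongs to $V$ if it maps the leaves of some tree $t$ to the leaves of another tree, denoted $g\cdot t$.
It belongs to $F$ if it is moreover increasing.
For a word $w$ we let $g_w$ act by $wz\mapsto w\,g(z)$ on $w\cC$ and trivially elsewhere.
The permutations of an antichain $\cA$ act by changing prefixes and form a finite subgroup $\Sym(\cA)\subset V$.

\subsection{Jones representations}\label{sec:jones}
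Let $R$ be a vertex on $\fH$. For a tree $t$ put $\fH_t=\fH^{\ot\Leaf(t)}$.
Adding a caret at a leaf corresponds to applying $R$ to that tensor factor.
This gives a direct system of isometries whose completed limit is denoted $\scrH=\scrH_R$.
We regard each $\fH_t$, and in particular $\fH$, as a subspace of $\scrH$.
For $t$ large enough, $\sigma_R(g)$ sends $\fH_t$ onto $\fH_{g\cdot t}$ by relabelling the tensor factors according to $g$.

Cutting large trees along the leaves of $t$ gives an identification
$$\scrH=\scrH^{\ot\Leaf(t)}.$$
For $a\in B(\scrH)$ and $w\in\Leaf(t)$, let $a^{(w)}$ be $a$ acting on the factor $w$. This does not depend on $t$.
We have $\sigma_R(g_w)=\sigma_R(g)^{(w)}$, and $\Sym(\cA)$ permutes the factors indexed by $\cA$.
Operators on $\fH$ are extended by zero to $\scrH$.
Let $p$ be the projection onto $\fH$ and put $p_w=p^{(w)}$.
The following properties are immediate.
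\begin{itemize}
\item[(P1)] The projections $p_w$ commute, and $p_w\leq p_{wu}$.
\item[(P2)] The product $\prod_{w\in\Leaf(t)}p_w$ is the projection onto $\fH_t$.
\item[(P3)] If $g$ maps $w$ to $w'$, then $\sigma_R(g)a^{(w)}\sigma_R(g)^*=a^{(w')}$.
\end{itemize}
Let $\varphi_R^t(g)\in B(\fH_t)$ be the compression of $\sigma_R(g)$ to $\fH_t$.
It is a finite composition of copies of $R$, $R^*$ and permutations.
Hence its entries are polynomials in the entries of $R$ and their conjugates.

\subsection{Tensor categories}\label{sec:categories}
Let $\cD$ be a strict C*-tensor category and $R:X\to X\ot X$ an isometry.
Let $\Psi$ be a linear $*$-functor from $\cD$ to Hilbert spaces. It need not be monoidal: a typical choice is $\Hom(Y,-)$ with $Y$ simple.
Put $\fH_t=\Psi(X^{\ot n})$ when $t$ has $n$ leaves.
The same direct limit carries a representation $\sigma_R$ of $F$.

For $a\in\End(X)$ and a node $w$ of $t$, let $t_w$ be the subtree rooted at $w$.
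Define $a^{(w)}$ on $\fH_t$ as
$$\Psi(1\ot R_{t_w}aR_{t_w}^*\ot1),$$
where the middle term acts on the leaves below $w$.
Since $R$ is an isometry, this is compatible with the connecting maps.
We obtain $*$-homomorphisms $a\mapsto a^{(w)}$, and (P1)--(P3) hold with $p_w=(\mathrm{id}_X)^{(w)}$.
If $g\in F$ maps the leaves of $t$ to those of $s$, then
\begin{equation}\label{eq:coefficient}
p_w\sigma_R(g_w)p_w=(R_s^*R_t)^{(w)}.
\end{equation}

\section{Jones representations at infinity}\label{sec:infinity}

\subsection{Deep vectors are tempered}
In this subsection $\sigma$ is either a representation of $G=V$ as in Section \ref{sec:jones} or a representation of $G=F$ as in Section \ref{sec:categories}.
Put $P_n=\prod_{|w|=n}(1-p_w)$.

\begin{lemma}\label{lem:deep}
For every $x\in\C[G]$ there is $n$, depending only on $x$, such that $\|\sigma(x)P_n\|\leq\|\lambda(x)\|$.
\end{lemma}

\begin{proof}
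For a tree $t$ define
$$E_t=\prod_{w\in\Leaf(t)}p_w\prod_{w\text{ interior in }t}(1-p_w).$$
These projections are mutually orthogonal.
By (P1) and (P2), the sum of $E_s$ over the rooted subtrees $s$ of $t$ is the projection onto $\fH_t$.
Thus $\sum_tE_t=1$.
Call $t$ \emph{deep} if all words of length $n$ are interior in $t$. Then $P_n$ is the sum of the $E_t$ with $t$ deep.

Choose $n$ so that each $g$ in the support of $x^*x$ maps every word of length $n$ to a word.
For such $g$ and for $t$ deep we have
\begin{equation}\label{eq:grading}
\sigma(g)E_t\sigma(g)^*=E_{g\cdot t}.
\end{equation}
Indeed, by (P1) the factors $1-p_w$ of $E_t$ with $|w|<n$ are redundant.
So are the factors of $E_{g\cdot t}$ indexed by proper prefixes of the images of words of length $n$.
The remaining factors correspond under (P3).

Let $y_t$ be the set of maps $z\mapsto wz$ from $\cC$ to $\cC$, with $w\in\Leaf(t)$.
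The group $G$ acts on finite sets of maps by composition. Let $Y$ be the union of the orbits of the $y_t$.
The stabiliser of $y_t$ lies in $\Sym(\Leaf(t))$ and so is finite.
Hence the permutation representation $\lambda_Y$ is contained in a multiple of $\lambda$, and $\lambda_Y\ot\sigma$ is tempered by (F4).

Define an isometry $W\xi=\sum_t\delta_{y_t}\ot E_t\xi$.
For $\xi\in P_n\scrH$ and $g$ as above, \eqref{eq:grading} and the equality $gy_t=y_{g\cdot t}$ give
$$\langle\sigma(g)\xi,\xi\rangle=\sum_{t\text{ deep}}\langle\sigma(g)E_t\xi,E_{g\cdot t}\xi\rangle=\langle(\lambda_Y\ot\sigma)(g)W\xi,W\xi\rangle.$$
Therefore $\|\sigma(x)\xi\|=\|(\lambda_Y\ot\sigma)(x)W\xi\|\leq\|\lambda(x)\|\,\|\xi\|$.
\end{proof}

\subsection{Models}
We need to take limits in which both the vector and the vertex vary.
Let $\cB_d\subset\prod_{R\in\cS_d}B(\scrH_R)$ be the separable unital C*-algebra generated by the families
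$$(\sigma_R(g))_R,\qquad (a^{(w)})_R,\qquad (f(R))_R,$$
where $g\in V$, $a\in M_d(\C)$, $w$ is a word and $f\in C(\cS_d)$.

\begin{definition}
A \emph{model} of $R\in\cS_d$ is a unital $*$-representation of $\cB_d$ on a Hilbert space $\scrK$ in which each $f\in C(\cS_d)$ acts as the scalar $f(R)$.
We write $\pi$ for the resulting representation of $V$ and keep the symbols $p_w$ and $a^{(w)}$ for their images.
\end{definition}

Any unital $*$-representation of $B(\scrH_R)$ gives a model of $R$.
Since $C(\cS_d)$ is central, so does the GNS representation of any state of $\cB_d$ whose restriction to $C(\cS_d)$ is evaluation at $R$.
Every pure state of $\cB_d$ has this property for some $R$.
In the setting of Section \ref{sec:categories}, a model simply means a unital $*$-representation of $B(\scrH)$.
Properties (P1), (P3) and Lemma \ref{lem:deep} hold in every model.

\begin{lemma}\label{lem:tempered}
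In a model, the subspace $\scrK_\infty=\bigcap_w\ker p_w$ is invariant under the group and carries a tempered representation.
\end{lemma}

\begin{proof}
Let $\zeta\in\scrK_\infty$. By (P3) the vector $\pi(g)\zeta$ is killed by $p_w$ for all long words $w$, hence for all words by (P1).
Moreover $P_n\zeta=\zeta$ for all $n$, so Lemma \ref{lem:deep} applies.
\end{proof}

\begin{lemma}\label{lem:local}
Consider a model of a vertex $R$, a word $w$ and a tree $t$. Put $q=\prod_{\ell\in\Leaf(t)}p_{w\ell}$.
The subrepresentation of $g\mapsto\pi(g_w)$ generated by $q\scrK$ is contained in a multiple of $\sigma_R$.
\end{lemma}

\begin{proof}
The maps $a\mapsto a^{(w\ell)}$ combine into a unital action of $B(\fH_t)$ on $q\scrK$.
We may thus write $q\scrK=\fH_t\ot\mathscr L$ for some Hilbert space $\mathscr L$.
The function $S\mapsto\varphi_S^t(g)$ is continuous, so the formula defining it is an identity in $\cB_d$.
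In our model it reads $q\pi(g_w)q=\varphi^t_R(g)\ot1$.
Hence $\pi(g_w)(\xi\ot\mu)\mapsto\sigma_R(g)\xi\ot\mu$ extends to an equivariant isometry.
\end{proof}

\section{The exclusion principle}\label{sec:exclusion}

\begin{definition}
Let $k\geq2$. An \emph{antisymmetriser of order $k$} is a projection
$$\frac1{k!}\sum_{\kappa\in\Sym(\cA)}\sgn(\kappa)\,\kappa\ \in\C[V],$$
where $\cA$ is an antichain of $k$ words.
A vector in a representation of $V$ is \emph{$k$-null} if it is killed by all antisymmetrisers of order $k$.
\end{definition}

If $R$ has dimension $d$, then every vector of $\fH$ is $(d+1)$-null for $\sigma_R$.
Indeed, any antichain consists of leaves of some tree $t$, we have $\fH\subset\fH_t$, and $\Lambda^{d+1}\fH=0$.

\subsection{Tempered representations}

\begin{proposition}\label{prop:regular}
Let $r\geq1$. A tempered representation of $V$ has no nonzero $(r+1)$-null vector.
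In particular, $\sigma_R$ is not tempered for any vertex $R$.
\end{proposition}

\begin{proof}
We construct $y\in\C[V]$ that fixes every $(r+1)$-null vector and satisfies $\|\lambda(y)\|\leq1/2$.

Let $\cA$ be an antichain of $n$ words.
Let $e_\cA\in\C[\Sym(\cA)]$ be the central projection given by the Young diagrams with at most $r$ rows.
The common kernel of the antisymmetrisers of the $(r+1)$-subsets of $\cA$ is invariant under $\Sym(\cA)$.
By the branching rule it contains no diagram with more than $r$ rows.
Thus $e_\cA$ fixes every $(r+1)$-null vector.
Each diagram with at most $r$ rows occurs in $(\C^r)^{\ot n}$, so their dimensions add up to at most $r^n$.
The coefficient of the identity in $e_\cA$ is therefore at most $r^{2n}/n!$.

For $h\in V$ and a word $w$ put
$$\mu_h(w)=\max h^{-1}(w\cC)\in\cC.$$
Then $\mu_h(wu)\leq\mu_h(w)$, and disjoint words receive distinct values.
So $h$ induces a linear order on $\cA$.

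\smallskip\noindent
\textbf{Claim 1.} Let $\Omega$ be a set of linear orders on $\cA$. Let $Q$ be the projection of $\ell^2(V)$ onto the span of those $\delta_h$ for which the induced order is in $\Omega$. Then
$$\|\lambda(e_\cA)Q\|^2\leq|\Omega|\,r^{2n}/n!.$$

We have $\mu_{\kappa h}(\kappa w)=\mu_h(w)$ for $\kappa\in\Sym(\cA)$ and $w\in\cA$.
Hence each order occurs exactly once in each coset $\Sym(\cA)h$.
The positive operator $Q\lambda(e_\cA)Q$ preserves $\ell^2(\Sym(\cA)h)$, and its trace there is at most $|\Omega|r^{2n}/n!$. This proves the claim.

\smallskip
Put $m=2r^2$ and $n=m2^k$, with $k$ to be chosen.
Suppose that $\cA$ is divided into $m$ blocks of size $2^k$.
Call an order \emph{separated} if each block is an interval.
There are $m!\,(2^k!)^m$ separated orders.
The number $n!/(2^k!)^m$ is the largest of at most $(n+1)^m$ multinomial coefficients whose sum is $m^n$.
For the set of separated orders, the bound of Claim 1 is thus at most
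$$m!\,(n+1)^m(r^2/m)^n=m!\,(n+1)^m2^{-n}.$$
Fix $k\geq1$ so that this is at most $1/8$. Then fix an integer $L\geq8m^2k2^k$.

We now choose $\cA$ at random.
Fix disjoint words $c_1,\dots,c_m$.
Take independent uniformly distributed $z_1,\dots,z_m\in\cC$ and $l_1,\dots,l_m\in\{1,\dots,L\}$.
Write $z|l$ for the prefix of $z$ of length $l$ and put $w_i=c_i(z_i|l_i)$.
Let $\cA$ be the union of the blocks $\{w_iu:|u|=k\}$.

\smallskip\noindent
\textbf{Claim 2.} For each $h\in V$, the order induced by $h$ on $\cA$ is separated with probability at least $7/8$.

If it is not separated, then there are $i\neq j$ and a word $u$ of length $k$ with
$$\mu_h(w_i)>\mu_h(w_j)>\mu_h(w_iu).$$
Otherwise $\mu_h(w_i)>\mu_h(w_j)$ would always force the whole of block $i$ to lie above block $j$.
Fix $i\neq j$. Given $w_i$ and $w_j$, the next $k$ digits of $z_i$ are uniform.
So the probability that such a $u$ exists is at most $2^k$ times the probability that
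$$\mu_h\big(c_i(z_i|l_i)\big)>\mu_h(w_j)>\mu_h\big(c_i(z_i|(l_i+k))\big).$$
Given $z_i$ and $w_j$, the sequence $l\mapsto\mu_h(c_i(z_i|l))$ is non-increasing.
Hence at most $k$ values of $l_i$ satisfy these inequalities.
Summing over $i,j$ bounds the probability of failure by $m^22^kk/L\leq1/8$. This proves the claim.

\smallskip
Let $Q_\cA$ be the projection of Claim 1 for the separated orders.
Claim 2 says that $\mathbf E(1-Q_\cA)\leq1/8$.
Put $y=\mathbf E(e_\cA)$, a finite convex combination of projections.
For a unit vector $\xi\in\ell^2(V)$ we get
$$\langle\lambda(y)\xi,\xi\rangle=\mathbf E\|\lambda(e_\cA)\xi\|^2\leq2\,\mathbf E\|\lambda(e_\cA)Q_\cA\xi\|^2+2\,\mathbf E\|(1-Q_\cA)\xi\|^2\leq\tfrac12.$$
As $\lambda(y)$ is positive, $\|\lambda(y)\|\leq1/2$.
\end{proof}

\subsection{Irreducible vertices}

\begin{lemma}\label{lem:rank}
Let $R$ be an irreducible vertex of dimension $d\geq2$, and let $r+1$ be the least integer such that all vectors of $\fH$ are $(r+1)$-null.
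Then $r\geq2$, and no nonzero vector of $\fH$ is $r$-null.
\end{lemma}

\begin{proof}
Let $\fK_k$ be the space of $k$-null vectors of $\fH$.
If $\xi\in\fK_k$, then $R\xi$ is killed by the antisymmetrisers of order $k$ acting on either factor of $\scrH\ot\scrH$.
So $R\xi\in\fK_k\ot\fK_k$, and $\fK_k$ is $\{0\}$ or $\fH$.
It remains to exclude $\fK_2=\fH$.

In that case $R$ and $(R\ot1)R$ take values in symmetric tensors.
The operators $(1\ot f)R$, with $f\in\fH^*$, then commute and have a common eigenvector $\xi$.
Thus $R\xi=\xi\ot\eta$ for some $\eta$, and $\eta\in\C\xi$ by symmetry.
So $\C\xi$ is a sub-module, contradicting $d\geq2$.
\end{proof}

We call $r$ the \emph{rank} of $R$.

\begin{proposition}\label{prop:exclusion}
Let $R$ be an irreducible vertex of dimension at least $2$ and of rank $r$.
In any model of $R$, every $(r+1)$-null vector $\zeta$ satisfies $\zeta=p_0p_1\zeta$.
\end{proposition}

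\begin{proof}
We omit $\pi$ from the notation.
By Lemma \ref{lem:rank} and finite dimensionality, there are antisymmetrisers $b_1,\dots,b_J$ of order $r$ and $c>0$ with $\sum_jp\,\sigma_R(b_j)\,p\geq cp$.
Write $b_{j,v}$ for the image of $b_j$ under $g\mapsto g_v$.
As in the proof of Lemma \ref{lem:local}, the model satisfies
\begin{equation}\label{eq:lower}
\sum_jp_vb_{j,v}p_v\geq c\,p_v\quad\text{for every word }v.
\end{equation}

\noindent
\textbf{Claim.} If $v'$ and $w$ are disjoint, then $(1-p_w)p_{v'}\zeta=0$.

Fix $\varepsilon>0$.
Choose $v$ below $v'$ such that $\|p_v\zeta\|^2$ is within $\varepsilon^2$ of its supremum over all words below $v'$.
By (P1),
\begin{equation}\label{eq:stable}
\|(p_{vu}-p_v)\zeta\|\leq\varepsilon\quad\text{for every word }u.
\end{equation}
Put $q=(1-p_w)p_v$ and fix $j$.
Let $\{v_1,\dots,v_r\}$ be the antichain of $b_{j,v}$, which lies below $v$.
Let $b$ be the antisymmetriser of $\{w,v_1,\dots,v_r\}$.
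The projection $Z=(1-p_w)p_{v_1}\cdots p_{v_r}$ satisfies $Zp_v=q$.
For each permutation $\kappa$ of these $r+1$ words we therefore have
$$q\kappa\zeta=q\kappa\,(\kappa^{-1}Z\kappa)\zeta.$$

If $\kappa$ fixes $w$, then $\kappa^{-1}Z\kappa=Z$, and $Z-q\leq p_{v_1}-p_v$.
If $\kappa$ moves $w$, then (P3) and $r\geq2$ give indices $i\neq l$ with
$$\kappa^{-1}Z\kappa\leq(1-p_{v_i})p_{v_l}\leq p_{v_l}-p_v.$$
By \eqref{eq:stable}, the vector $q\kappa\zeta$ is within $\varepsilon$ of $q\kappa q\zeta$ in the first case and of $0$ in the second.
Averaging with signs yields
$$\Big\|qb\zeta-\frac1{r+1}\,qb_{j,v}q\zeta\Big\|\leq\varepsilon.$$
Since $b\zeta=0$, we get $\|qb_{j,v}q\zeta\|\leq(r+1)\varepsilon$.
Now \eqref{eq:lower} gives
$$c\|q\zeta\|^2\leq\sum_j\langle qb_{j,v}q\zeta,q\zeta\rangle\leq J(r+1)\varepsilon\|q\zeta\|.$$
Hence $\|(1-p_w)p_{v'}\zeta\|\leq\|q\zeta\|\leq J(r+1)\varepsilon/c$. Letting $\varepsilon\to0$ proves the claim.

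\smallskip
For disjoint $v,w$ the claim gives $p_v\zeta=p_wp_v\zeta=p_w\zeta$.
Every nonempty word is disjoint from $0$ or from $1$.
So $p_w\zeta$ equals $\zeta':=p_0p_1\zeta$ for all nonempty $w$.
It follows that $\zeta-\zeta'$ is the orthogonal projection of $\zeta$ onto $\scrK_\infty$.
By Lemma \ref{lem:tempered} it is an $(r+1)$-null vector of a tempered representation.
It vanishes by Proposition \ref{prop:regular}.
\end{proof}

\section{Weak containment}\label{sec:weak}

A vertex of dimension one gives the trivial representation.
A nonzero sub-module of $R$ is itself a vertex, and its representation is contained in $\sigma_R$.
Taking a minimal one, we see that an irreducible $\sigma_R$ always comes from an irreducible vertex.

\begin{proposition}\label{prop:projection}
If $R$ is irreducible, then $\sigma_R(C^*(V))$ contains a projection $e$ with $p\leq e\leq p_0p_1$.
\end{proposition}

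\begin{proof}
We may assume $d\geq2$. Let $r$ be the rank of $R$.
Enumerate the antisymmetrisers of order $r+1$ as $(a_k)_{k\geq1}$ and put $D=\sum_k2^{-k}\sigma_R(a_k)$.
The kernel of $D$ is the space of $(r+1)$-null vectors.
It contains $\fH$, and it lies in the range of $p_0p_1$ by Proposition \ref{prop:exclusion}.

Suppose that $0$ is in the essential spectrum of $D$.
Then some state of $B(\scrH)$ vanishes on $D$ and on the compact operators.
Its GNS vector is an $(r+1)$-null unit vector in a model of $R$.
It is killed by $p_0p_1$, which has finite rank on $\scrH$.
This contradicts Proposition \ref{prop:exclusion}.
So $0$ is isolated in the spectrum of $D$, and the projection $e$ onto $\ker D$ belongs to $\sigma_R(C^*(V))$.
\end{proof}

\begin{proposition}\label{prop:containment}
Let $R,S$ be vertices with $\sigma_R$ irreducible.
If the representation of $V$ in some model of $S$ contains $\sigma_R$, then so does $\sigma_S$.
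\end{proposition}

\begin{proof}
By Proposition \ref{prop:regular} and Lemma \ref{lem:tempered}, the copy of $\scrH_R$ is not contained in $\scrK_\infty$.
So it is not orthogonal to $p_w\scrK$ for some $w$.
Project it onto the subrepresentation of $g\mapsto\pi(g_w)$ generated by $p_w\scrK$.
By Lemma \ref{lem:local}, this gives a nonzero intertwiner from $g\mapsto\sigma_R(g_w)$ to a multiple of $\sigma_S$.
The former is a multiple of the irreducible representation $\sigma_R$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $R$ be irreducible and take $e$ from Proposition \ref{prop:projection}.
Since $\sigma_R(g)^{(w)}=\sigma_R(g_w)$, each $e^{(w)}$ lies in $\sigma_R(C^*(V))$.
For a tree $t$, the projection $\prod_{w\in\Leaf(t)}e^{(w)}$ has finite rank and its range contains $\fH_t$.
So the compact operators of $\sigma_R(C^*(V))$ act nondegenerately, and (F2) and (F1) give item 1.

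For item 2 we may take $R$ irreducible, and then apply item 1 and (F1).

For item 3, a vector state of $\sigma_R$ factors through $\sigma_S(C^*(V))$ and extends to a state of $B(\scrH_S)$.
Its GNS representation is a model of $S$ containing $\sigma_R$. We conclude by Proposition \ref{prop:containment}.
\end{proof}

\section{Manifolds of irreducible representations}\label{sec:manifold}

\subsection{Recovering the vertex}

\begin{proposition}\label{prop:recover}
Let $R\in\Irr(d)$ and let $S$ be any vertex of dimension at most $d$.
If $\sigma_S$ contains $\sigma_R$, then $S=(u\ot u)Ru^*$ for some unitary $u$.
\end{proposition}

\begin{proof}
We put primes on the objects attached to $S$.
Let $\theta:\scrH\to\scrH'$ be an isometric intertwiner.
The operator $\theta^*p_0'\theta$ commutes with $\sigma_R(g_1)=1\ot\sigma_R(g)$ for all $g$.
By irreducibility it equals $z^{(0)}$ for a positive contraction $z\in B(\scrH)$.
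For each nonempty word $w$ some element of $V$ maps $0$ to $w$, so (P3) gives
\begin{equation}\label{eq:z}
\theta^*p_w'\theta=z^{(w)}.
\end{equation}

\noindent
\textbf{Claim.} We have $pzp=p$.

Fix a unit vector $\xi\in\fH$. Let $\rho_w$ be the density matrix on $\fH$ with $\Tr(\rho_wa)=\langle a^{(w)}\xi,\xi\rangle$.
Let $\Gamma$ be the set of limit points of $\rho_w$ as $|w|\to\infty$, and let $\fK\neq\{0\}$ be the span of their supports.
The two partial traces of $R\rho_wR^*$ are $\rho_{w0}$ and $\rho_{w1}$.
So for $\rho\in\Gamma$ both partial traces of $R\rho R^*$ lie in $\Gamma$.
This shows that $\fK$ is a sub-module, whence $\fK=\fH$.
By \eqref{eq:z} and (P2), $\Tr(\rho_w\,pzp)=\|p'_w\theta\xi\|^2\to1$ as $|w|\to\infty$.
Thus $pzp$ is the identity on the support of each $\rho\in\Gamma$. This proves the claim.

\smallskip
The claim and \eqref{eq:z} show that $\theta$ maps $p_w\scrH$ into $p_w'\scrH'$.
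Hence $\theta\fH_t\subset\fH'_t$ for every nontrivial tree $t$.
Comparing dimensions, we find that $S$ has dimension $d$ and that $\theta\fH_t=\fH_t'$.
So $\theta$ is unitary, and $\theta p_0\theta^*=p_0'$ because $p_0\scrH$ is the closed span of the $\fH_t$ having $0$ as a leaf.

Both $\theta$ and $\theta\ot\theta$ intertwine the irreducible representations of $V\times V$ on $\scrH=\scrH\ot\scrH$ and $\scrH'=\scrH'\ot\scrH'$.
They are thus proportional. After multiplying $\theta$ by a scalar we have $\theta=\theta\ot\theta$.
Then $\theta p_0\theta^*=p_0'$ gives $\theta\fH=\fH'$. Let $u$ be the restriction of $\theta$ to $\fH$.
The inclusion $\fH\subset\scrH\ot\scrH$ is given by $R$, so $(u\ot u)R=Su$.
\end{proof}

\subsection{Irreducibility is generic}

\begin{lemma}\label{lem:criterion}
Let $R$ be irreducible and let $t$ be the tree with leaves $00,01,10,11$.
Then $\sigma_R$ is irreducible if and only if the operators $\varphi^t_R(g)$, $g\in V$, span $B(\fH_t)$.
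\end{lemma}

\begin{proof}
The condition is necessary by the bicommutant theorem.
Conversely, assume it and take $e$ from Proposition \ref{prop:projection}.
The range $\mathscr E$ of $e^{(0)}e^{(1)}$ satisfies $\fH\subset\fH\ot\fH\subset\mathscr E\subset\fH_t$.
An operator commuting with $\sigma_R$ preserves $\mathscr E$ and commutes there with the compressions of all $\sigma_R(g)$.
It is therefore scalar on $\mathscr E$.
It remains to see that the subrepresentation $\scrH_0$ generated by $\fH$ is all of $\scrH$.

The projection onto $\scrH_0$ is scalar on $\mathscr E$, so $\fH\ot\fH\subset\scrH_0$.
Applying $V\times V$ gives $\scrH_0\ot\scrH_0\subset\scrH_0$.
By induction on trees, $\scrH_0$ contains every $\fH_s$.
\end{proof}

\begin{example}\label{ex:basic}
Let $u$ be a diagonal unitary on $\C^d$ with distinct eigenvalues and nonzero trace. Put $\psi=d^{-1/2}(1,\dots,1)$ and
$$R\xi=\psi\ot u\xi.$$
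We show that $R\in\Irr(d)$.
A nonzero sub-module contains $\psi$ and is invariant under $u$. The vectors $u^k\psi$ span $\C^d$, so $R$ is irreducible.

Let $q_k$ be the projection onto $\C u^k\psi$.
Since $\langle u\psi,\psi\rangle\neq0$, these projections generate $M_d(\C)$.
Fix a nonempty word $w$ and a tree $t$, and let $v$ be a word below a leaf of $t$ that is disjoint from $w$.
Every vector of $\fH_t$ splits off the tensor factor $u^k\psi$ at the word $v01^k$.
So the transposition of $w$ and $v01^k$ has the same compression to $\fH_t$ as $q_k^{(w)}$.
Letting $t$ grow, we obtain $q_k^{(w)}$ as a weak limit of transpositions.
Thus $\sigma_R(V)''$ contains $a^{(w)}$ for all $a\in M_d(\C)$ and all nonempty $w$.
It then contains $B(\fH_t)$ for every nontrivial tree $t$, and $\sigma_R$ is irreducible.
\end{example}

\subsection{The Fell topology}

\begin{proof}[Proof of Theorem \ref{thm:B}]
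\textbf{Item 1.}
The sub-modules of $R$ are the common invariant subspaces of the operators $(f\ot1)R$ and $(1\ot f)R$, with $f\in\fH^*$.
By Burnside's theorem, $R$ is irreducible exactly when these operators generate $M_d(\C)$ as a unital algebra.
Together with Lemma \ref{lem:criterion}, this shows that $\cS_d\setminus\Irr(d)$ is the common zero set of a family of real polynomials.
It is a proper subset by Example \ref{ex:basic}.
As $\cS_d$ is a connected real analytic manifold, $\Irr(d)$ is open and dense.

If $u\cdot R=R$, then the tensor powers of $u$ define a unitary commuting with $\sigma_R$.
For $R\in\Irr(d)$ this unitary is a scalar $c$. Then $u=c$ and $u\ot u=c$, so $u=1$.
A free smooth action of a compact Lie group has a quotient manifold \cite[Theorem 21.10]{Lee}.
Here its dimension is $(2d^3-d^2)-d^2$.

\smallskip\noindent
\textbf{Item 2.}
Existence was noted at the start of Section \ref{sec:weak}. Uniqueness follows from Proposition \ref{prop:recover}.

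\smallskip\noindent
\textbf{Item 3.}
The case $d=1$ is clear, so let $d\geq2$.
Conjugate vertices give equivalent representations, and we obtain a map $\Phi:\cM_d\to\widehat V$.
It is injective by item 2.
It is continuous by (F3), because the coefficients of vectors of $\C^d$ depend continuously on $R$.
Let $\mathcal Z$ be the closure of its range.
It suffices to show that $\Phi(O)$ is open in $\mathcal Z$ for each open $\U(d)$-invariant set $O\subset\Irr(d)$.

Suppose not. Since $\widehat V$ is second countable, some sequence $\pi_k\in\mathcal Z\setminus\Phi(O)$ converges to $\sigma_R$ with $R\in O$.
Let $\omega$ be the state of $C^*(V)$ given by a unit vector of $\C^d\subset\scrH_R$.
By (F3), after passing to a subsequence, there are vector states $\omega_k$ of $\pi_k$ converging to $\omega$.
As $\pi_k\in\mathcal Z$, the pure state $\omega_k$ factors through the image of $C^*(V)$ in $\cB_d$.
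Extend it to a pure state $\widetilde\omega_k$ of $\cB_d$. Its restriction to $C(\cS_d)$ is evaluation at some $R_k$.
Passing to a further subsequence, we may assume that $\widetilde\omega_k\to\widetilde\omega$ and $R_k\to S$.

The GNS representation of $\widetilde\omega$ is a model of $S$, and its cyclic vector $\zeta$ generates a copy of $\sigma_R$ under $V$.
By Propositions \ref{prop:containment} and \ref{prop:recover}, $S$ is conjugate to $R$.
In particular $S\in O$, and $S$ has the same rank $r$ as $R$.
The vector $\zeta$ is $(r+1)$-null by the choice of $\omega$.
So Proposition \ref{prop:exclusion} gives $\widetilde\omega(p_0p_1)=1$.

For large $k$ we therefore have $R_k\in O$ and $\widetilde\omega_k(p_0p_1)>0$.
The GNS vector of $\widetilde\omega_k$ generates $\pi_k$ under $V$ and is not orthogonal to the range of $p_0p_1$.
Apply Lemma \ref{lem:local} with the empty word and the tree with two leaves.
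It gives a nonzero intertwiner from $\pi_k$ to a multiple of $\sigma_{R_k}$.
Both $\pi_k$ and $\sigma_{R_k}$ are irreducible, so they are equivalent. This contradicts $\pi_k\notin\Phi(O)$.
\end{proof}

\section{Almost invariant vectors for Thompson's group $F$}\label{sec:F}

We use the theorem of \cite{OpenAI} that $F$ is not amenable. Equivalently, its trivial representation is not tempered.

\begin{proof}[Proof of Theorem \ref{thm:C}]
A weak* limit point of the almost invariant vector states is a state of $B(\scrH)$.
Its GNS representation is a model with an $F$-invariant unit vector $\zeta$.
By non-amenability and Lemma \ref{lem:tempered}, we have $p_w\zeta\neq0$ for some $w$.
By (P1) we may assume that $w$ contains both digits.

For every word $u$, some element of $F$ then maps $w$ to $wu$.
Invariance of $\zeta$ and (P3) give $\|p_{wu}\zeta\|=\|p_w\zeta\|$, and so $p_{wu}\zeta=p_w\zeta$ by (P1).
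Each $g\in F$ maps some word $u$ to a word $u'$. Hence
$$\pi(g_w)p_w\zeta=\pi(g_w)p_{wu}\zeta=p_{wu'}\zeta=p_w\zeta.$$
Consider the nonzero positive functional $\tau(a)=\langle a^{(w)}\zeta,\zeta\rangle$ on $\End(X)$.
By \eqref{eq:coefficient}, we have $\tau(R_s^*R_t)=\tau(1)$ whenever $s,t$ have the same number of leaves.
Thus $\tau\big((R_s-R_t)^*(R_s-R_t)\big)=0$.
Since $\End(X)$ is finite dimensional, $\tau$ has a support projection $q\neq0$, and $R_sq=R_tq$.

The vectors in the range of $\Psi(q)$ are $F$-invariant, which gives item 1.
If $X$ is simple, then $q=1$, and the two trees with three leaves give item 2.
\end{proof}

\section{Comparison with known representations}\label{sec:comparison}

\subsection{Pythagorean representations}
Let $(A,B,\fK)$ be a finite dimensional Pythagorean module in the sense of \cite{BW}, so that $A^*A+B^*B=1$.
Define a vertex on $\C\Omega\oplus\fK$ by
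$$R\Omega=\Omega\ot\Omega,\qquad R\xi=A\xi\ot\Omega+\Omega\ot B\xi\quad(\xi\in\fK).$$
The tensors with exactly one factor in $\fK$, all others being $\Omega$, span a copy of the associated Pythagorean representation of $V$ \cite{BJ-Pythagorean}.
By density of $\Irr(d+1)$, the moduli space of \cite{BW} in Pythagorean dimension $d$ lies in the closure of $\cM_{d+1}$ inside $\widehat V$.
Its points are pairwise inequivalent but have the same kernel in $C^*(V)$.
So item 1 of Theorem \ref{thm:A} fails for these reducible vertices.

The module $(1,0,\C)$ gives a representation of $F$ with an invariant vector.
By simplicity of $\cO$, every Pythagorean representation of $F$ then has almost invariant vectors, in contrast with Theorem \ref{thm:C}.

\subsection{The regular representation}

\begin{corollary}
The representations parametrised by $\bigsqcup_{d\geq2}\cM_d$ define pairwise incomparable C*-norms on $\C[V]$, all strictly larger than the reduced norm.
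\end{corollary}

\begin{proof}
They are incomparable by item 3 of Theorem \ref{thm:A} and item 2 of Theorem \ref{thm:B}.
For $d\geq2$ we have $p\neq1$, so the decreasing projections $P_n$ are nonzero.
Some state of $B(\scrH)$ takes the value $1$ on all of them.
By Lemma \ref{lem:tempered}, $\sigma_R$ weakly contains a nonzero tempered representation.
The reduced C*-algebra of $V$ is simple \cite{LBMB}, so $\sigma_R$ weakly contains $\lambda$.
Finally, $\sigma_R$ is not tempered by Proposition \ref{prop:regular}.
\end{proof}

\end{document}
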